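# A Higman embedding theorem for quadratic normalisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quadratic normalisations generalise the greedy normal forms attached to Garside families: normal words are recognised, and reached, by looking at two adjacent letters at a time. We prove that a finitely generated monoid embeds in a monoid with a finite quadratic normalisation if, and only if, its word problem is decidable in deterministic linear space. The result applies to all finitely presented homogeneous monoids and all finitely generated linear groups. It also yields one finite quadratic normalisation whose monoid contains every finitely generated Artin-Tits monoid. Without the space bound, the construction characterises the decidability of the word problem by finite presentations that are confluent and normalising.

## 1. Introduction

### 1.1. Garside families and quadratic normalisations

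The greedy normal form given by a Garside family [8] is local in two ways. A word is normal as soon as its factors of length two are normal, and any word can be normalised by repeatedly normalising such factors. Dehornoy and Guiraud [7] took these two properties as the definition of a quadratic normalisation. On a finite alphabet, such a structure is determined by a finite table.

They measured the work needed for words of length three by a pair of integers, the class. Garside families give normalisations of class $(4,3)$, and in that class the table is a convergent rewriting system. Curien, Đurić and Guiraud [5] used the resulting presentations to compute coherent presentations of monoids with a right-noetherian Garside family.

Beyond class $(4,3)$, rewriting need not terminate [7]. We ask how far the local method reaches: which monoids can be computed in by means of a finite quadratic normalisation, if auxiliary generators are allowed?

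### 1.2. Embedding theorems

Answers to such questions are modelled on Higman's theorem [9] that finitely generated subgroups of finitely presented groups are exactly the recursively presented ones. Murskiĭ [12] proved the analogue for semigroups. Birget [3] and Birget, Olshanskii, Rips and Sapir [4] refined these theorems for time complexity. Olshanskii [13] did so for the space complexity of semigroups, and his work is the closest in spirit to ours. These refinements bound derivations in the larger semigroup or group, but do not equip it with local normal forms.

For convergent presentations, Squier [17] showed that a finitely presented monoid with a decidable word problem may have no finite one. Whether it always embeds in a monoid that has one is a question going back to Bauer (see [14]). Bauer [1] obtained such an embedding for systems whose rules are arranged in levels. The difficulty in removing this extra control is that a simulated machine behaves well on its intended inputs, whereas normal forms are needed for all words, including fragments of competing computations. The same difficulty arises for quadratic normalisations.

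### 1.3. Contributions

Throughout, an **embedding** is an injective map that preserves products. It may send the identity to a nontrivial idempotent. Our main result is the following (Theorem 3.1.1).

**Theorem.** *A finitely generated monoid embeds in a monoid admitting a finite quadratic normalisation if, and only if, its word problem is decidable in deterministic linear space.*

No finite presentation or cancellation property is assumed. Necessity follows from Reingold's theorem on undirected connectivity [15]. Sufficiency has three steps.

1. We embed the monoid in a semigroup whose normal forms constitute a regular language closed under taking factors.
2. We label the letters so that any such language can be recognised on factors of length two, while every element keeps exactly one normal form.
3. We construct a table, with a single outcome for each pair of letters, such that arbitrary defining relations can be applied by choosing where to use the table.

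Section 4 gives applications. In particular, every finitely generated monoid with a decidable word problem embeds in a monoid with a finite confluent and normalising presentation (Theorem 4.3.1). We do not prove termination of our systems, so Bauer's question itself is not settled here.

## 2. Presentations and normalisations

Subsection 2.1 fixes the rewriting vocabulary. Subsection 2.2 recalls quadratic normalisations, and Subsection 2.3 bounds the complexity of their word problem.

### 2.1. Rewriting

For a set $S$, we write $S^*$ for the set of words, $S^+$ for the set of nonempty words, and $\varepsilon$ for the empty word. Concatenation is written $u|v$ or $uv$.

Given a set of rewriting rules, a **descendant** of a word is a word obtained from it in finitely many steps, possibly none. A word is **irreducible** if no rule applies to it. The system is

- **terminating** if there is no infinite sequence of steps;
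- **normalising** if every word has an irreducible descendant;
- **confluent** if any two descendants of a word have a common descendant;
- **convergent** if it is terminating and confluent.

A terminating system is confluent if its critical branchings, the minimal overlaps of two rules, are confluent (see [5, Section 2]). A system is confluent and normalising exactly when every word has one and only one irreducible descendant. In that case, the irreducible words represent the elements of the presented monoid bijectively.

**Linear space** always means deterministic space $O(n)$. Having a word problem in linear space does not depend on the finite generating set, and passes to finitely generated subsemigroups, because substituting words for generators multiplies lengths by at most a constant.

### 2.2. Quadratic normalisations

The following notions come from [7].

**Definition 2.2.1.** A **normalisation** is a pair $(S,N)$, where $N:S^*\to S^*$ preserves length, fixes the letters, and satisfies
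$$N(u|N(v)|w)=N(u|v|w).$$
Words fixed by $N$ are **normal**. The normalisation is **finite** if $S$ is finite. It is **quadratic** if

1. a word is normal exactly when all its factors of length two are normal;
2. every word $w$ can be turned into $N(w)$ by finitely many applications of $N$ to factors of length two.

A letter $e$ is **neutral** if $N(w|e)=N(e|w)=N(w)|e$ for all $w$. A monoid **admits** $(S,N)$ if it is presented by the relations $w=N(w)$, possibly together with $e=1$ for a neutral letter $e$. In the latter case, it admits $(S,N)$ **mod** $e$.

A quadratic normalisation is of **class** $(m,n)$ if every word of length three is normalised by $m$ alternating applications of $N$ to its two factors of length two, starting on the left, and by $n$ such applications starting on the right.

**Lemma 2.2.2.** *Let $S$ be finite, and let $F:S^2\to S\cup S^2$ be a map that fixes all its values of length two. Assume that the rules $w\to F(w)$, for $F(w)\ne w$, form a confluent and normalising system. Then the presented monoid admits a finite quadratic normalisation.*

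*Proof.* Adjoin a letter $e$. To define $N(w)$, erase the letters $e$ from $w$, take the irreducible descendant, and restore the length by appending copies of $e$. This is a normalisation, $e$ is neutral, and the monoid admits it mod $e$.

A word is normal exactly when it is an irreducible word followed by copies of $e$, which is a condition on factors of length two. Finally, applications of $N$ to such factors can move the letters $e$ to the right and perform every rule. ∎

### 2.3. The word problem

**Lemma 2.3.1.** *A monoid presented by finitely many generators and finitely many length-preserving relations has its word problem in linear space.*

*Proof.* Two words of length $n$ are equal in the monoid exactly when they are connected in the undirected graph whose vertices are the words of length $n$ and whose edges are applications of a relation. This graph has $2^{O(n)}$ vertices, and any entry of its adjacency matrix is computable in space $O(n)$. Reingold's theorem [15] states that connectivity between two vertices of an undirected graph is decidable in deterministic logarithmic space. Running that algorithm, and recomputing entries of the matrix when they are needed, takes space $O(n)$. ∎

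**Proposition 2.3.2.** *A monoid admitting a finite quadratic normalisation has its word problem in linear space.*

*Proof.* By quadraticity, $N(u)=N(v)$ holds exactly when $u$ and $v$ are connected by the relations $s|t=N(s|t)$. Lemma 2.3.1 decides this in linear space, which settles the case where no letter is set equal to $1$.

If $e$ is neutral, then $N(u|e)=N(e|u)$, and hence
$$N(u|e|v)=N(e|u|v)=N(u|v)|e.$$
Thus $N(w)$, stripped of its final letters $e$, depends only on the element represented by $w$ mod $e$. To compare two words mod $e$, it therefore suffices to pad them to the same length and test whether their images under $N$ agree. ∎

## 3. Quadratic normalisations from linear space

Subsection 3.1 states the theorem and divides its proof into three propositions. They are proved in Subsections 3.2, 3.3 and 3.4.

### 3.1. Main statement and plan of proof

**Theorem 3.1.1.** *For a monoid $M$ generated by a finite set $A$, the following are equivalent.*

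1. *The word problem of $M$ is decidable in linear space.*
2. *The monoid $M$ embeds in a monoid admitting a finite quadratic normalisation.*

*When they hold, the embedding can be chosen so that an element of $A$-length $n$ has a normal form of length $n+3$, neutral letters not counted.*

Proposition 2.3.2 shows that (2) implies (1). For the converse, we use an intermediate notion.

**Definition 3.1.2.** Let $\Sigma$ be a finite alphabet and $\Sigma^+\to T$ a surjective morphism of semigroups. The image of a word is its **value**. A **move** replaces a factor of length two by a word of length one or two with the same value.

A **cross-section** is a set $L\subseteq\Sigma^+$ containing exactly one word of each value. We require, in addition, that $L$ contain $\Sigma$ and be closed under taking nonempty factors. The representative of a word $w$ in $L$ is denoted by $\nu(w)$. The cross-section is

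- **regular** if it is a regular language;
- **local** if it contains every nonempty word whose factors of length two lie in it;
- **accessible** if every $w\in\Sigma^+$ can be turned into $\nu(w)$ by finitely many moves.

Length-preserving moves are reversible, and a move need not bring a word closer to its representative. An accessible local cross-section is therefore not yet a quadratic normalisation.

We first obtain a regular accessible cross-section (Proposition 3.2.3), then a local accessible one (Proposition 3.3.2), and finally a quadratic normalisation (Proposition 3.4.1).

### 3.2. Attaining a regular cross-section

Assume that the word problem of $M$ is in linear space. Order $A$. For $u\in A^*$, let $\widehat u$ be the lexicographically least among the shortest words equal to $u$ in $M$. Trying the candidates in turn computes $\widehat u$ in linear space.

Take new letters $[$, $]$ and $h_0$, and put
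$$B(u)=[\,h_0\,u\,]\qquad(u\in A^*).$$
We want the relations $B(u)B(v)=B(\widehat{uv})$ to follow from finitely many moves.

A **sweeping machine** has a finite tape alphabet $\Gamma$ containing $A$ and the three new letters, disjoint finite sets $Q$ and $R$ of states, an initial state $q_0\in Q$, a further letter $f$, and an output morphism $o:\Gamma^*\to A^*$ with $o(\Gamma)\subseteq A\cup\{\varepsilon\}$. As is customary when simulating machines by rewriting, we use two copies of $\Gamma$: barred **cells** $\overline x$ lie to the left of the state, and underlined cells $\underline x$ lie to its right. The rules of the machine have pairwise distinct sources, and are of the forms
$$
q\,\underline x\to\overline y\,q',\qquad
q\,]\to r\,],\qquad
\overline x\,r\to r'\,\underline y,\qquad
[\,r\to[\,q,\qquad
q\,]\to f\,],
\tag{R0}
$$
where $q,q'\in Q$, $r,r'\in R$ and $x,y\in\Gamma$.

**Lemma 3.2.1.** *There is a sweeping machine with the following properties.*

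*(a) If $w=u\,]\,[\,h_0\,v$ with $u,v\in A^*$, then $[\,q_0\,\underline w\,]$ rewrites to a word $[\,\overline z\,f\,]$ with $o(z)=\widehat{uv}$.*

*(b) No infinite computation starts from a word $[\,q\,\underline w\,]$ with $q\in Q$ and $w\in\Gamma^*$.*

*Proof.* With a large enough tape alphabet, a deterministic one-tape machine computes $\widehat{uv}$ inside the cells occupied by $w$. It leaves one letter of the result per cell, followed by blanks, which $o$ erases. A sweeping machine simulates one of its steps in each round trip, keeping the position of the simulated head marked on the tape. This gives (a). These computations never repeat a configuration, so they use at most $C^{|w|}$ round trips, for some integer $C$.

Add a track holding a counter in base $C+1$, with the least significant digit on the left. Input letters have digit zero. Each rule $[\,r\to[\,q$ sets a carry bit in the state, so that the following sweep adds one to the counter. A state that still has a carry on reaching $]$ is given no rule. The computations in (a) never overflow, and every other computation stops at the latest when it overflows. ∎

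Consider the labelled directed graph with vertices $0,1,2,3$, edges
$$0\xrightarrow{\ ]\ }1\xrightarrow{\ [\ }2\xrightarrow{\ h_0\ }3,$$
and a loop labelled $a$ at each of $0$ and $3$, for every $a\in A$. An edge is determined by its label and its target. The paths from $0$ to $3$ are labelled exactly by the words $u\,]\,[\,h_0\,v$.

Let $\Sigma$ consist of $A$, the two brackets, the cells, and the **heads**, which are $f$, the states, and the letters $h_i$ and $p_i$ for $0\le i\le3$. To (R0) we add the rules
$$[\,p_0\to[\,q_0,\qquad \overline x\,f\to f\,o(x),\qquad [\,f\to[\,h_0\qquad(x\in\Gamma),\tag{R1}$$
$$\overline x\,h_j\to h_i\,x,\qquad \overline x\,p_j\to p_i\,\underline x\qquad\text{for every edge }i\xrightarrow{x}j,\tag{R2}$$
$$p_i\,\underline w\,]\to h_i\,w\,]\qquad\text{for every path from }i\text{ to }3\text{ labelled }w,\tag{R3}$$
$$B(u)B(v)\to B(\widehat{uv})\qquad(u,v\in A^*).\tag{R4}$$
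The empty path is allowed in (R3), and gives $p_3\,]\to h_3\,]$.

**Lemma 3.2.2.** *The infinite system (R0)–(R4) is convergent.*

*Proof.* We first prove termination. Consider a sequence of steps. No rule creates a head $p_i$, and a new occurrence of a state can only come from $p_0$. So there are finitely many occurrences of states to follow along the sequence.

Define the tape of such an occurrence to consist of the maximal run of barred cells immediately to its left and the maximal run of underlined cells immediately to its right. A step not involving this occurrence does not involve its tape. It cannot lengthen that tape either, since no target of a rule is empty, begins with an underlined cell, or ends with a barred cell. The steps involving the occurrence thus form a computation of the machine on its tape. An infinite one would contain a turn at a left bracket, contradicting Lemma 3.2.1(b). Hence (R0) is used only finitely often.

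Every other step lexicographically decreases the triple consisting of the number of heads of the form $p_i$ or $f$, the number of barred cells, and the length. The sequence is therefore finite.

We now list the critical branchings. Each source in (R0)–(R3) contains exactly one head. Either it has length two, begins with a barred cell or $[$, and ends with the head; or it begins with the head and continues with underlined cells or $]$. No source contains another. Two of these sources can therefore overlap only in a head that ends the first and begins the second, and only the heads $p_j$ occur in both positions.

A source of (R4) contains no cell, each of its left brackets is followed by $h_0$, and each of its heads is an $h_0$ preceded by a left bracket. It can overlap only with another source of (R4). This leaves three cases.

- The word $\overline x\,p_j\,\underline w\,]$ rewrites to $p_i\,\underline{xw}\,]$ and to $\overline x\,h_j\,w\,]$. Both rewrite to $h_i\,xw\,]$.
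- In $[\,p_0\,\underline w\,]$, we have $w=u\,]\,[\,h_0\,v$. This word rewrites to $[\,q_0\,\underline w\,]$ and to $B(u)B(v)$. Both rewrite to $B(\widehat{uv})$, the former by Lemma 3.2.1(a) and (R1).
- Both reducts of $B(u)B(v)B(w)$ rewrite to $B(\widehat{uvw})$. ∎

**Proposition 3.2.3.** *The monoid $M$ embeds in a semigroup $T$ with a regular accessible cross-section, in such a way that an element of $A$-length $n$ has a representative of length $n+3$.*

*Proof.* Let $T$ be presented by (R0)–(R4), and let $L$ be the set of nonempty irreducible words. By Lemma 3.2.2, $L$ is a cross-section. It is regular because the sources of the rules form a regular language. The words $B(\widehat u)$ are irreducible, so (R4) shows that they give the required embedding.

For accessibility, we decompose each rule into moves. The rules (R0)–(R2) are moves. Using (R2) in both directions, together with $p_3\,]\to h_3\,]$, we pass successively through
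$$p_i\,\underline w\,],\qquad \overline w\,p_3\,],\qquad \overline w\,h_3\,],\qquad h_i\,w\,].$$
This realises (R3) by length-preserving moves. Reversing them turns $B(u)B(v)$ into $[\,p_0\,\underline w\,]$, where $w=u\,]\,[\,h_0\,v$. From there, (R0) and (R1) lead to $B(\widehat{uv})$. This realises (R4). ∎

The proof also shows that $T$ is presented by the finitely many rules (R0)–(R2) and $p_3\,]\to h_3\,]$.

### 3.3. Attaining locality

A regular language can be recognised locally by labelling each letter with a state of an automaton. This is not enough for a cross-section. The labels at the two ends of a word are arbitrary, and for every choice of them each element must still have exactly one representative.

We therefore use labels that send information in both directions. The beginning of a forbidden factor sends a bit to the end of that factor, and the end returns it. The beginning is required to send the opposite of what it receives, so no consistent labelling exists. Concurrent runs of the automaton are kept in an ordered list without repetitions, a device familiar from the determinisation of automata on infinite words [11].

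**Lemma 3.3.1.** *Let $L\subseteq\Sigma^+$ be regular, contain $\Sigma$, and be closed under taking nonempty factors. There are nonempty finite sets $I$ and $J$, and maps*
$$\alpha:I\times\Sigma\times J\to I,\qquad \beta:I\times\Sigma\times J\to J,$$
*with the following property. For every nonempty word $w=x_1\cdots x_n$, every $a_1\in I$ and every $b_n\in J$, the equations*
$$a_{i+1}=\alpha(a_i,x_i,b_i),\qquad b_i=\beta(a_{i+1},x_{i+1},b_{i+1})\qquad(1\le i<n)\tag{E}$$
*have exactly one solution if $w\in L$, and no solution otherwise.*

*Proof.* Take a complete deterministic automaton for $L\cup\{\varepsilon\}$, with state set $Z$, initial state $z_0$, and transitions $(z,x)\mapsto zx$. Call the accepting states live and the others dead.

Let $I$ be the set of ordered lists of pairs $(z,\eta)\in Z\times\{0,1\}$ whose states are live and pairwise distinct. Let $J$ be the set of maps $Z\to\{0,1\}$. The list $\alpha(a,x,b)$ is obtained as follows:

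1. put $(z_0,\,1-b(z_0x))$ in front of $a$;
2. replace each state $z$ by $zx$;
3. delete the entries with a dead state, and keep only the first entry for each live state.

Define $\beta(a,x,b)(z)$ to be $b(zx)$ if $zx$ is live. If $zx$ is dead, define it to be the bit paired with $z$ in $a$, or $0$ if there is none.

Assume that $w\in L$. All the states $z_0x_k\cdots x_i$ are then live. Whatever the lists $a_i$ are, the second family of equations in (E) gives
$$b_k(z_0x_k)=b_n(z_0x_k\cdots x_n).$$
This is the only value of $b_k$ used by $\alpha(a_k,x_k,b_k)$. Substituting it gives an equivalent system, in which the first family determines $a_2,\dots,a_n$ and the second then determines $b_{n-1},\dots,b_1$. So there is exactly one solution.

Assume now that $w\notin L$ and that (E) has a solution. Choose a shortest factor $x_k\cdots x_l$ outside $L$. Then $k<l$. The states $s_i=z_0x_k\cdots x_i$ are live for $k\le i<l$, and $s_{l-1}x_l$ is dead. Put $\eta=1-b_k(s_k)$.

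We claim that $a_{i+1}$ contains $(s_i,\eta)$ for $k\le i<l$. This entry is inserted at position $k$. It could be deleted at a position $i<l$ only because an entry in front of it has the same state. That entry would have been inserted at a position $k'$ with $k<k'\le i$. We would then have $z_0x_{k'}\cdots x_i=s_i$, so the shorter factor $x_{k'}\cdots x_l$ would also lie outside $L$. This proves the claim.

The claim gives $b_{l-1}(s_{l-1})=\eta$. Moreover, $b_i(s_i)=b_{i+1}(s_{i+1})$ holds for $k\le i<l-1$. Hence $b_k(s_k)=\eta=1-b_k(s_k)$, a contradiction. ∎

**Proposition 3.3.2.** *A semigroup $T$ with a regular cross-section $L$ embeds in a semigroup $T'$ with a local cross-section $L'$, preserving the lengths of representatives. If $L$ is accessible, so is $L'$. If $T$ is finitely presented, so is $T'$.*

*Proof.* With $I$ and $J$ as in Lemma 3.3.1, put $T'=I\times T\times J$, with product
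$$(a,t,b)(a',t',b')=(a,tt',b').$$
For fixed $a$ and $b$, the map $t\mapsto(a,t,b)$ embeds $T$ in $T'$.

We generate $T'$ by $I\times\Sigma\times J$. The value of a word $(a_1,x_1,b_1)\cdots(a_n,x_n,b_n)$ consists of its two outer labels $a_1$ and $b_n$ and the value of $x_1\cdots x_n$. Let $L'$ be the set of words satisfying (E). By Lemma 3.3.1, it contains exactly one word of each value. Each equation concerns two adjacent letters, so $L'$ is a local cross-section.

Changing the two inner labels of a factor of length two is a move. Any move or relation over $\Sigma$ lifts to labelled words, keeping the outer labels of the factor concerned. A derivation over $\Sigma$ can therefore be lifted, after which all the inner labels can be set at will. This proves the last two assertions. ∎

### 3.4. Attaining a quadratic normalisation

**Proposition 3.4.1.** *Let $T$ have a local accessible cross-section $L\subseteq\Sigma^+$. There are a finite set $S\supseteq\Sigma$ and a map $F$ satisfying the hypotheses of Lemma 2.2.2, such that*

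1. *the words of $L$ are irreducible;*
2. *every $w\in\Sigma^+$ with $|w|\ge3$ and $|\nu(w)|\ge2$ rewrites to $\nu(w)$.*

The table will put temporary tags on letters. Applying it at consecutive positions in one direction transports a tag without changing the underlying word. Applying it alternately at two adjacent positions runs through all the words reachable by length-preserving moves in a window of three letters. For the latter purpose, we use one fixed sequence of instructions, in the manner of a universal traversal sequence.

**The instructions.** Let $\Pi$ be the group of value-preserving permutations of $\Sigma^2$. Let $G$ be the group of permutations of $\Sigma^3$ generated by $\Pi$ acting on the first two letters and $\Pi$ acting on the last two. Every length-preserving move is realised by an element of $\Pi$, namely a transposition or the identity.

We choose an even integer $m\ge2$ and elements $\rho_c,\lambda_c\in\Pi$ for $0\le c\le2m$. **Round** $c$ is the element of $G$ that applies $\rho_c$ to the last two letters and then $\lambda_c$ to the first two. Write $g_c$ for the composite of rounds $1,\dots,c$. We require that

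- $\rho_c=\lambda_c=1$ if $c$ is zero or odd;
- $g_0,g_2,\dots,g_{m-2}$ exhaust $G$, and $g_m=1$;
- $\rho_{c+m}=\rho_c$ and $\lambda_{c+m}=\lambda_c$ for $1\le c\le m$.

Such a choice exists: the even rounds can follow a closed walk through all the vertices of the Cayley graph of the finite group $G$.

Put $c^+=c+1$ for $c<2m$, and $(2m)^+=m+1$. The odd integers between $m$ and $2m$ are the **test values**. If rounds $c,c^+,c^{++},\dots$ are applied to a word of length three, then every word in its $G$-orbit occurs at the beginning of a round whose index is a test value.

**The table.** A **tag** is one of the symbols $\mathsf O$, $\mathsf Lc$ and $\mathsf Rc$, for $0\le c\le2m$. For each $x\in\Sigma$, the set $S$ contains the **plain** letter $x$, a **circled** letter $x^\circ$, and, for each tag $t$, an **opening** letter $x^t$ and a **closing** letter $x_t$. Erasing these decorations gives the **underlying** word. We write $\langle xy\rangle_t$ for $x^t|y_t$.

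Let $X|Y\in S^2$ have underlying word $w$. Call $w$ **short** if $|\nu(w)|=1$. Define $F(X|Y)$ by the first applicable clause.

1. If $w$ is short, the result is $\nu(w)^\circ$.
2. If $X$ or $Y$ is circled, the result is the plain word $\nu(w)$.
3. If $X$ is opening and $Y$ is closing, or if both are plain and $w\in L$, the result is $X|Y$.
4. Suppose that $X$ is closing with tag $t$, and $Y$ is closing or plain. Put $d=c^+$ if $t=\mathsf Lc$, and $d=0$ otherwise. If $d$ is a test value and $w\in L$, the result is the plain word $w$. Otherwise it is $\langle\rho_d(w)\rangle_{\mathsf Rd}$.
5. Suppose that both letters are opening, and $Y$ has tag $t$. Put $d=c$ if $t=\mathsf Rc$, and $d=0$ otherwise. The result is $\langle\lambda_d(w)\rangle_{\mathsf Ld}$.
6. Suppose that $X$ is opening with tag $\mathsf Lc$, that $c^+$ is a test value, and that $Y$ is plain. The result is the plain word $w$ if $w\in L$, and $\langle w\rangle_{\mathsf Lc^+}$ otherwise.
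7. In all remaining cases, the result is $\langle w\rangle_{\mathsf O}$.

The map $F$ preserves the value of the underlying word. Its fixed pairs are those handled by clause 3, and these include all its values of length two. A **step at position** $i$ applies $F$ to letters $i$ and $i+1$, provided that it changes them.

**Lemma 3.4.2.** *The words of $L$ are irreducible, and every word over $S$ has at most one irreducible descendant. If the word has length at least three and underlying word $w$, that descendant is $\nu(w)$ when $|\nu(w)|\ge2$, and $\nu(w)^\circ$ otherwise.*

*Proof.* In an irreducible word of length at least two, no letter is circled, no letter precedes an opening letter, and no letter follows a closing letter. Moreover, a plain letter is adjacent only to plain letters. By locality, the irreducible words of length at least three are therefore exactly the words of $L$ of those lengths. The shorter words of $L$ are irreducible too.

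A word of length at most two admits at most one step, after which it is irreducible. Consider a longer word. An irreducible descendant of length at least three lies in $L$, so it is $\nu(w)$. One of length one is produced by clause 1, so it is $\nu(w)^\circ$. To reach one of length two, clause 1 must first produce a pair containing a circled letter, and clause 2 then replaces this pair by $\nu(w)$. The length of $\nu(w)$ determines which case occurs. ∎

It remains to prove that irreducible descendants exist. Call a word **tight** if it has no shorter descendant. Factors and descendants of tight words are tight. By clause 1, the underlying word of a tight word has no short factor.

Call a word of length three **ready with tag** $t$ if it has the form $\langle xy\rangle_t|Z$, where $Z$ is closing or plain.

**Lemma 3.4.3.** *Consider a tight word that is ready with tag $t$. Put $d=c^+$ if $t=\mathsf Lc$, and $d=0$ otherwise. A step at position $2$ followed by a step at position $1$ performs round $d$ on the underlying word. If $d$ is a test value and the underlying word lies in $L$, the result is plain. Otherwise, it is ready with tag $\mathsf Ld$.*

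*Proof.* The first step uses clause 4. If it produces a tagged pair, the second uses clause 5, with the same $d$. If it produces a plain pair, then $t=\mathsf Lc$, the integer $d=c^+$ is a test value, and the second step uses clause 6. In this case, round $d$ is the identity. Both steps produce plain pairs exactly when $d$ is a test value and both underlying pairs lie in $L$. ∎

**Lemma 3.4.4.** *A tight word of length three, with underlying word $w$, rewrites to the plain word $\nu(w)$.*

*Proof.* Rewrite for as long as possible. The steps alternate between the two positions. If the sequence is finite, Lemma 3.4.2 gives the conclusion. Suppose that it is infinite.

After two steps, no letter is circled, and the third letter is closing or plain from then on. Consider a subsequent step at position $1$. If it produces a tagged pair, the word is ready. If it produces a plain pair, the next two steps both use clause 7, and the word is again ready.

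By Lemma 3.4.3, the rest of the sequence performs consecutive rounds. Let $v$ be the underlying word when they begin. Every word in the $G$-orbit of $v$ occurs at the beginning of a test round. By tightness, none has a short factor. A sequence of moves from $v$ therefore stays in this orbit. By accessibility, the orbit contains $\nu(v)$. At the corresponding test round the word becomes plain and irreducible, a contradiction. ∎

For a longer word, **window** $j$ consists of letters $j$, $j+1$ and $j+2$. We say that position $i$ **carries** $t$ if letters $i$ and $i+1$ form a pair $\langle xy\rangle_t$.

**Lemma 3.4.5.** *In a tight word without circled letters, the following hold whenever the positions concerned exist.*

*(a) If position $i$ carries $\mathsf O$ or $\mathsf Rc$, a step at $i+1$ makes that position carry $\mathsf O$ or $\mathsf R0$.*

*(b) If position $i$ carries $\mathsf O$ or $\mathsf Lc$, a step at $i-1$ makes that position carry $\mathsf O$ or $\mathsf L0$.*

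*(c) If position $i$ carries $\mathsf Rc$, with $c$ zero or odd, a step at $i-1$ makes that position carry $\mathsf O$ or $\mathsf Lc$.*

*None of these steps changes the underlying word. Moreover:*

*(d) Suppose that position $j$ or $j+1$ carries $\mathsf O$, $\mathsf L0$ or $\mathsf R0$. For every $g\in G$, some sequence of steps in window $j$ applies $g$ to its underlying word and leaves position $j+1$ carrying $\mathsf Rc$, with $c$ odd.*

*Proof.* In (a), either clause 7 applies, or clause 4 applies with $d=0$. In (b) and (c), either clause 7 applies, or clause 5 applies with $d=0$ and $d=c$, respectively. The permutations involved are identities.

For (d), we first make the window ready with tag $\mathsf O$, $\mathsf L0$ or $\mathsf R0$, without changing its underlying word. If position $j+1$ carries the given tag, one step at $j$ does this, by (b) or (c). If position $j$ carries it, the window is already ready unless its third letter is opening. In that case, clause 7 makes position $j+1$ carry $\mathsf O$, and we are in the previous case.

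By Lemma 3.4.3, alternating steps now perform rounds $1,2,\dots$, possibly preceded by the trivial round $0$. Choose an even $k\le m-2$ with $g_k=g$, and stop after the first step of round $k+1$. Since $k+1$ is odd and is not a test value, this last step leaves the underlying word unchanged and produces the tag $\mathsf R(k+1)$. ∎

*Proof of Proposition 3.4.1.* By Lemma 3.4.2, it suffices to show that every word has an irreducible descendant. By induction on the length, we may assume that the word is tight and has length at least three.

Applying Lemma 3.4.4 to each window in turn gives a plain word $w$. If $w\in L$, we are done. Otherwise, some factor of length two lies outside $L$, and clause 7 makes its position carry $\mathsf O$.

Choose a sequence of moves from $w$ to $\nu(w)$. Let $w'$ be the end of its longest initial part consisting of length-preserving moves. We can obtain $w'$ from $w$ by applying elements of $G$ in a succession of windows, with consecutive windows distinct. We now realise this succession by rewriting.

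Parts (a) and (b) of Lemma 3.4.5 bring a tag $\mathsf O$, $\mathsf L0$ or $\mathsf R0$ to a position of the first window, and part (d) applies the first element of $G$. Suppose that window $j$ has just been treated, so that position $j+1$ carries $\mathsf Rc$ with $c$ odd. Let $j'$ be the next window.

- If $j'>j$, use (a) to move right as far as position $\max(j+2,j')$.
- If $j'<j$, use (c) once, and then (b) to move left as far as position $\min(j-1,j'+1)$.

In either case, the position reached is $j'$ or $j'+1$, and it carries $\mathsf O$, $\mathsf L0$ or $\mathsf R0$. So (d) applies again.

We arrive at a descendant with underlying word $w'$. By tightness, $w'$ has no short factor. No length-decreasing move can follow, so $w'=\nu(w)$.

Finally, apply Lemma 3.4.4 to each window once more. The underlying word of every window lies in $L$, so each application removes the tags from that window and restores its underlying word. The result is the plain irreducible word $\nu(w)$. ∎

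*Proof of Theorem 3.1.1.* Assume (1). Propositions 3.2.3 and 3.3.2 embed $M$ in a semigroup with a local accessible cross-section. Let $w_g$ be the representative of $g\in M$. Its length is the $A$-length of $g$ plus three.

For the table of Proposition 3.4.1, the words $w_g$ are distinct and irreducible, and $w_g|w_h$ rewrites to $w_{gh}$. Hence $g\mapsto w_g$ embeds $M$ in the monoid presented by that table. By Lemma 2.2.2, this monoid admits a finite quadratic normalisation. ∎

## 4. Applications of Theorem 3.1.1

Subsection 4.1 gives examples, and Subsection 4.2 returns to Garside families. Subsection 4.3 treats arbitrary decidable word problems.

### 4.1. Examples

**Corollary 4.1.1.** *Every monoid with a finite presentation by length-preserving relations, and every finitely generated group of matrices over a field, embeds in a monoid admitting a finite quadratic normalisation.*

*Proof.* For the former, use Lemma 2.3.1. The latter have word problems in logarithmic space, by Lipton and Zalcstein [10] in characteristic zero and by Simon [16] in positive characteristic. ∎

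A finite convergent presentation is not sufficient. Bauer and Otto [2] constructed such presentations with word problems arbitrarily high in the Grzegorczyk hierarchy, hence outside linear space.

**Corollary 4.1.2.** *There is a monoid admitting a finite quadratic normalisation whose word problem is PSPACE-complete.*

*Proof.* By padding, there is a PSPACE-complete language $K\subseteq\{0,1\}^*$ decidable in linear space. The rules $awb\to awc$, for $w\in K$, terminate and do not overlap. They present a monoid generated by $0,1,a,b,c$ whose word problem is in linear space, and in which $awb=awc$ holds exactly for $w\in K$. Apply Theorem 3.1.1 and Proposition 2.3.2. ∎

In class $(4,3)$, a fixed sequence of $O(n^2)$ steps normalises every word of length $n$ [7]. Unless P equals PSPACE, Theorem 3.1.1 therefore cannot be restricted to that class.

### 4.2. One table for all finite Garside families

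We use the following results of [7].

- A map $\varphi:S^2\to S^2$ extends to a quadratic normalisation of class $(4,3)$ exactly when it is idempotent and satisfies $\varphi_{212}=\varphi_{2121}=\varphi_{1212}$ on $S^3$. The indices list the successive positions at which $\varphi$ is applied.
- The rewriting system of such a map is convergent.
- A Garside family containing $1$, in a left-cancellative monoid with no nontrivial invertible element, gives such a normalisation mod $1$.

**Corollary 4.2.1.** *There is a single monoid admitting a finite quadratic normalisation in which every left-cancellative monoid with a finite Garside family and no nontrivial invertible element embeds. In particular, it contains every finitely generated Artin-Tits monoid.*

*Proof.* Consider the triples $\theta=(S,\varphi,e)$, where $S$ is a finite initial segment of the natural numbers, $\varphi$ satisfies the conditions above, and $\varphi(e|s)=\varphi(s|e)=s|e$ for all $s$. Then $e$ is neutral. Let $M_\theta$ be the monoid admitting this normalisation mod $e$.

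Encode each pair $(\theta,s)$, with $s\in S$, by a word $\gamma_\theta(s)\in a\{0,1\}^*b$ that lists the table, $e$ and $s$. Choose these codes to have the same length for a fixed $\theta$. They cannot overlap, and they can be recognised in linear space. Let $U$ be generated by $0,1,a,b$, with the rules
$$\gamma_\theta(s)\gamma_\theta(t)\to\gamma_\theta(s')\gamma_\theta(t')\quad\text{if }\varphi(s|t)=s'|t'\ne s|t,$$
$$\gamma_\theta(s)\gamma_\theta(e)\to\gamma_\theta(s).$$

The rules act separately on the maximal runs of codes with the same $\theta$, and never erase a run. They terminate, and preserve the value of each run in $M_\theta$. An irreducible run encodes either $e$ alone or a nonempty normal word without $e$, so it is determined by its value. The system is thus convergent, and every $M_\theta$ embeds in $U$.

No rule increases length, so rewriting in place decides the word problem of $U$ in linear space. Apply Theorem 3.1.1 to $U$. The last assertion follows because every finitely generated Artin-Tits monoid has a finite Garside family [6]. ∎

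### 4.3. Removing the space bound

**Theorem 4.3.1.** *A finitely generated monoid has a decidable word problem if, and only if, it embeds in a monoid with a finite confluent and normalising presentation.*

*Proof.* Given such a presentation, enumerating the descendants of a word finds its unique irreducible descendant. This decides the word problem.

Conversely, assume that $M$ has a decidable word problem. Allow sweeping machines to extend their tape by rules $q\,]\to\overline y\,r\,]$. Lemma 3.2.1 then holds for the following machine. It keeps its input unchanged on one track. On a second track, it computes $\widehat u$, where $u$ is the word formed by the letters of $A$ on the first. On a third, it counts round trips, continuing to do so if the computation runs out of space. When the counter overflows, it adds a cell, clears the last two tracks, and starts again. From any configuration, it either stops or reaches such a restart. After a restart its computation is correct, and after finitely many restarts it has enough time and space to finish.

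The proof of Lemma 3.2.2 is unchanged. The proof of Proposition 3.2.3 now embeds $M$ in a finitely presented semigroup with a regular cross-section, although accessibility may fail. By Proposition 3.3.2, $M$ embeds in a finitely presented semigroup $T$ with a local cross-section $L\subseteq\Sigma^+$.

Adjoin a letter $\star$, and take the rules
$$xy\to\star\,xy\quad(xy\notin L),\qquad \star\,x\to x\,\star,\qquad x\,\star\to\star\,x,\qquad \star\to\varepsilon,$$
for $x,y\in\Sigma$, together with $\star\,u\to\star\,v$ and $\star\,v\to\star\,u$ for each defining relation $u=v$ of $T$. Give $\star$ the value of an identity adjoined to $T$. The rules preserve values, and the irreducible words are exactly those of $L\cup\{\varepsilon\}$. So a word has at most one irreducible descendant.

Every reducible word rewrites to a word containing exactly one $\star$. Moving this letter, we can apply any sequence of defining relations, and then erase it. Hence every word has an irreducible descendant. ∎

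Two questions remain. The class of the normalisation constructed in Section 3 depends on $M$, and we do not know whether class $(4,4)$ always suffices. Replacing "normalising" by "terminating" in Theorem 4.3.1 is Bauer's question. A positive answer would also give the larger monoid a finite coherent presentation, by Squier's theorem (see [5, Section 3]).
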